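\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
\textbf{A Short Proof of the Deformed Fr\'echet Law for Wigner Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let \(A=\frac{1}{\sqrt n}(a_{ij})\) be a real Wigner matrix whose entries are symmetrically distributed, have variance one, and satisfy \(x^4\PP(|a_{11}|\geq x)\to c\in(0,\infty)\). Diaconu proved that \(\lambda_1(A)\) converges in law to \(f(\zeta_c)\), where \(\zeta_c\) is a Fr\'echet variable, \(f(x)=2\) for \(x<1\), and \(f(x)=x+\frac1x\) for \(x\geq1\). This paper gives a short and elementary proof. It takes the Schur complement onto the rows containing an entry of size above \(n^{-1/10}\) and evaluates it by a second moment computation. The only result quoted from random matrix theory is the semicircle law. The same argument locates any fixed number of top eigenvalues, and it applies to centered entries without symmetry.
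\end{abstract}

\section{Introduction}

Let \(A=\frac{1}{\sqrt n}(a_{ij})_{1\leq i,j\leq n}\) be real symmetric, with \((a_{ij})_{i\leq j}\) i.i.d.\ of mean zero and variance one, and let \(\lambda_1(A)\geq\dots\geq\lambda_n(A)\) be its eigenvalues. Two moments are enough to determine the bulk of the spectrum, which follows Wigner's semicircle law~\cite{wigner}. The edge depends on the tail of \(a_{11}\). A finite fourth moment gives \(\lambda_1(A)\to2\) (Bai and Yin~\cite{baiyin}), and Tracy--Widom fluctuations occur exactly when \(x^4\PP(|a_{11}|\geq x)\to0\) (Lee and Yin~\cite{leeyin}). For regularly varying tails of index less than \(4\), the largest entry dictates \(\lambda_1(A)\), and a rescaling has a Fr\'echet limit (Soshnikov~\cite{soshnikov}, Auffinger et al.~\cite{auffinger}).

On the boundary between these regimes, the largest entry and the edge of the bulk have the same order. Diaconu found how they combine, and the purpose here is to give a simpler proof of that result.

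\begin{theorem}[Diaconu~\cite{diaconu}]\label{main}
Let \(A\) be as above. Assume that the law of \(a_{11}\) is symmetric, \(\E[a_{11}^2]=1\), and \(x^4\PP(|a_{11}|\geq x)\to c\in(0,\infty)\) as \(x\to\infty\). Then
\[
\lambda_1(A)\Rightarrow f(\zeta_c)\quad\text{as }n\to\infty,\qquad
f(x)=\begin{cases}2,&0<x<1,\\ x+\frac1x,&x\geq1,\end{cases}
\]
where \(\PP(\zeta_c\leq x)=\exp(-\frac c2x^{-4})\) for \(x>0\).
\end{theorem}

Three comments place the proof in context. First, it differs from both earlier ones. Diaconu splits \(A\) into four matrices, estimates conditional means and variances of differences of traces, and extracts \(f\) from an enumeration of cycles and a variational problem. Han~\cite{han} gave a more conceptual proof, which also covers sparse and band matrices and is the closest to this one. It resamples the large entries and reduces them to a perturbation of bounded rank. It then applies an outlier theorem of Brailovskaya and van Handel~\cite{bvh}, which rests on their universality theory for sums of independent random matrices. The argument below uses a single truncation level, and it needs no reduction to bounded rank, no outlier theorem and no Gaussian comparison.

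Second, the function \(f\) has a direct explanation. The large entries lie in a set \(S\) of \(o(\sqrt n)\) rows and form a matrix \(L\) whose top eigenvalue is the largest modulus of an entry of \(A\). Take \(z=\theta+\frac1\theta\) with \(\theta>1\). Eliminating from \(z-A\) the coordinates outside \(S\) lowers the diagonal by the Stieltjes transform of the semicircle law, which is \(\frac1\theta\). What remains is approximately \(\theta-L\). Hence \(z\) lies above the spectrum of \(A\) essentially when \(\theta\) lies above that of \(L\).

Third, the individual tools are known. The sparse structure of the large entries is used in \cite{soshnikov,auffinger,diaconu,han}. Studying an outlier through a quadratic form in the resolvent of a minor goes back at least to Paul~\cite{paul} and, for a Wigner matrix with one diagonal spike, to Capitaine et al.~\cite{cdf}. Lemma~\ref{norm} is a norm bound of the type due to F\"uredi and Koml\'os~\cite{fk} and Vu~\cite{vu}. It is proved in full below, with their idea of encoding walks and a version of a counting lemma from the proof of the Bai--Yin theorem (see \cite[Chapter 5]{baisilv}). The simplification comes from applying the Schur complement to \(A\) itself, on a random set of growing size that is still small enough for the error to vanish in Frobenius norm.

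Subsections~\ref{bulk} and \ref{decomposition} recall the semicircle law and set up the decomposition. Section~\ref{estimates} evaluates the Schur complement, and section~\ref{limits} deduces Theorem~\ref{main} and an extension. Throughout, \(\|\cdot\|\) and \(\|\cdot\|_F\) are the operator and Frobenius norms, \(Q\succ0\) means that \(Q\) is positive definite, and a scalar added to a matrix stands for a multiple of the identity. ``With high probability'' means with probability tending to one.

\subsection{The Bulk and the Largest Entry}\label{bulk}

Let \(\rho\) be the probability measure with density \(\frac1{2\pi}\sqrt{4-x^2}\) on \([-2,2]\).

\begin{theorem}[{Semicircle law, \cite[Theorem 2.5]{baisilv}}]\label{semicircle}
If \((a_{ij})_{i\leq j}\) are i.i.d.\ with mean zero and variance one, then for every bounded continuous \(g\),
\[
\frac1n\sum_{i=1}^n g(\lambda_i(A))\xrightarrow{p}\int g\,d\rho.
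\]
\end{theorem}

Since \(\rho\) charges every neighborhood of \(2\), for fixed \(k\) and \(\epsilon>0\),
\begin{equation}\label{lower}
\lambda_k(A)\geq2-\epsilon\quad\text{with high probability.}
\end{equation}
The Stieltjes transform of \(\rho\) at \(z>2\) is \(\frac12(z-\sqrt{z^2-4})\), that is,
\begin{equation}\label{stieltjes}
\int\frac{\rho(dx)}{f(\theta)-x}=\frac1\theta\qquad(\theta>1).
\end{equation}
Finally, \(\max A:=\max_{i,j}|A_{ij}|\) satisfies, for \(x>0\),
\begin{equation}\label{max}
\PP(\max A<x)=\big(1-\PP(|a_{11}|\geq x\sqrt n)\big)^{n(n+1)/2}\to\exp\big(-\tfrac c2x^{-4}\big).
\end{equation}

\subsection{A Block Decomposition}\label{decomposition}

Set \(\beta=n^{-1/10}\). Call an entry \emph{large} if \(|A_{ij}|>\beta\), and \emph{small} otherwise. An entry is large with probability \(q=\PP(|a_{11}|>n^{2/5})=O(n^{-8/5})\). Write \(A=A_s+A_b\), where \(A_s\) keeps the small entries and \(A_b\) the large ones, and let \(S\) be the set of rows containing a large entry. Listing the indices in \(S\) first,
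\[
A=\begin{pmatrix}D&X^T\\X&B\end{pmatrix},\qquad A_b=\begin{pmatrix}L&0\\0&0\end{pmatrix},
\]
because both indices of a large entry belong to \(S\). In particular, \(X\) and \(B\) are submatrices of \(A_s\).

\begin{lemma}\label{large}
With high probability, \(1\leq|S|\leq n^{4/9}\) and the eigenvalues of \(L\) are the numbers \(\pm|A_{ij}|\), one pair for each large entry with \(i\leq j\). In that case \(\lambda_1(L)=\max A\).
\end{lemma}

\begin{proof}
By \eqref{max}, \(S\neq\emptyset\) with high probability. Since \(\E|S|\leq n^2q=O(n^{2/5})\), Markov's inequality gives the upper bound on \(|S|\). The probability that some diagonal entry is large, or that some row has two large entries, is at most \(nq+n^3q^2=O(n^{-1/5})\). Outside this event, \(L\) is, up to a permutation of the indices, a direct sum of blocks \(\left(\begin{smallmatrix}0&A_{ij}\\A_{ij}&0\end{smallmatrix}\right)\).
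\end{proof}

For a real number \(z\) with \(z-B\succ0\), define
\[
G=(z-B)^{-1},\qquad T=z-D-X^TGX.
\]
Completing the square gives, for \(u\in\mathbb R^S\) and \(w\in\mathbb R^{S^c}\),
\begin{equation}\label{square}
\begin{pmatrix}u\\w\end{pmatrix}^{T}(z-A)\begin{pmatrix}u\\w\end{pmatrix}=u^TTu+(w-GXu)^T(z-B)(w-GXu).
\end{equation}
Therefore \(\lambda_1(A)<z\) if and only if \(T\succ0\).

\section{Norms and Conditional Moments}\label{estimates}

Subsection~\ref{moments} shows that \(T\) is defined with high probability for each \(z>2\), and subsection~\ref{schur} finds its asymptotic form.

\subsection{The Norm of the Small Entries}\label{moments}

\begin{lemma}\label{norm}
Let \(W\) be an \(n\times n\) symmetric matrix with \((W_{ij})_{i\leq j}\) independent and centered. Suppose \(\E[W_{ij}^2]\leq\frac1n\) and \(|W_{ij}|\leq b\), where \(b=O(n^{-1/10})\) is deterministic. Then for each \(\epsilon>0\), \(\|W\|\leq2+\epsilon\) with high probability.
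\end{lemma}

\begin{proof}
Expand \(\E[\tr W^{2p}]\) as the sum of \(\E[W_{i_0i_1}W_{i_1i_2}\cdots W_{i_{2p-1}i_0}]\) over closed walks of length \(2p\). By centering and independence, only walks that cross each of their undirected edges at least twice contribute. Call a step of such a walk
\begin{itemize}
\item \emph{opening} if it reaches a vertex not visited before, in which case its edge is called a \emph{tree edge};
\item \emph{closing} if it is the second crossing of a tree edge;
\item \emph{extra} otherwise.
\end{itemize}
If there are \(p-r\) opening steps, then there are \(p-r+1\) vertices, \(p-r\) closing steps and \(2r\) extra steps, so \(0\leq r\leq p\). Bounding the factor of each extra step by \(b\) shows that the walk contributes at most \(b^{2r}n^{-(p-r)}\) in absolute value. The \emph{shape} of a walk is obtained by renaming its vertices \(0,1,2,\dots\) in order of appearance. At most \(n^{p-r+1}\) walks share a shape, so
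\begin{equation}\label{shapes}
\E[\tr W^{2p}]\leq n\sum_{r=0}^pN_r\,b^{2r},
\end{equation}
where \(N_r\) is the number of shapes with \(2r\) extra steps.

\underline{Step 1.} Say that a tree edge is \emph{open} between its first and second crossings. A closing step is \emph{ambiguous} if it starts from a vertex incident to at least two open edges. \emph{There are at most \(2r\) ambiguous steps.}

To see this, at each time let \(h(v)\) be the number of open edges at \(v\), plus one if the walk is currently at \(v\). Put \(\Phi=\sum_v\max(h(v)-2,0)\), and consider a step from \(u\) to \(v\).
\begin{itemize}
\item An opening step preserves \(h(u)\) and changes \(h(v)\) from \(0\) to \(2\), so it preserves \(\Phi\).
\item A closing step preserves \(h(v)\) and lowers \(h(u)\) by \(2\), so it does not raise \(\Phi\). If it is ambiguous, then \(h(u)\geq3\) beforehand, and \(\Phi\) drops by at least one.
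\item An extra step opens and closes nothing, so it raises \(\Phi\) by at most one.
\end{itemize}
Since \(\Phi\) starts at zero and stays nonnegative, the ambiguous steps cannot outnumber the extra ones.

\underline{Step 2.} \emph{The number of shapes satisfies \(N_r\leq4^p(2p)^{8r}\).}

Record the set of times of the opening steps, and list the time and destination of each extra or ambiguous step. These data determine the shape one step at a time. Indeed, an opening step goes to the next unused name, a listed step goes to its listed destination, and any other step follows the only open edge at the current vertex, which is known from the earlier steps. There are at most \(4^p\) sets of times. By Step 1 the list has at most \(4r\) items, and it can be padded to exactly \(4r\) by repetition. Each item has at most \(2p(p+1)\leq(2p)^2\) possible values, which gives the bound.

Now take \(p=\lceil(\log n)^2\rceil\). For large \(n\), \((2p)^8b^2\leq\frac12\), so \eqref{shapes} yields \(\E[\tr W^{2p}]\leq2n\cdot4^p\). By Markov's inequality, \(\PP(\|W\|>2+\epsilon)\leq2n(1+\frac\epsilon2)^{-2p}\to0\).
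\end{proof}

The entries of \(A_s\) are centered because the law of \(a_{11}\) is symmetric. Lemma~\ref{norm} thus applies to \(A_s\), and for every \(\epsilon>0\),
\begin{equation}\label{normB}
\|B\|\leq\|A_s\|\leq2+\epsilon\quad\text{with high probability.}
\end{equation}

\subsection{Asymptotics of the Schur Complement}\label{schur}

Condition on \(A_b\), which fixes \(S\) and \(L\). The small entries on and above the diagonal are then i.i.d.\ copies of a variable \(\xi\), distributed as \(A_{11}\) given \(|A_{11}|\leq\beta\). By symmetry \(\E[\xi]=0\). The tail assumption gives \(\E[|a_{11}|^3]<\infty\), and \(q\to0\), so
\begin{equation}\label{xi}
\sigma^2:=\E[\xi^2]=\frac{1+o(1)}n,\qquad\E[\xi^4]\leq\beta\,\E[|\xi|^3]=O(n^{-3/2}).
\end{equation}

\begin{lemma}\label{key}
Fix \(\theta>1\) and let \(z=f(\theta)\). Then \(z-B\succ0\) with high probability, and
\[
\|T-(\theta-L)\|\xrightarrow{p}0.
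\]
\end{lemma}

\begin{proof}
Let \(\eta=\frac{z-2}2>0\). By Lemma~\ref{large} and \eqref{normB}, the event
\[
\mathcal E=\{1\leq|S|\leq n^{4/9},\ \|B\|\leq z-\eta\}
\]
has high probability. It is determined by \(A_b\) and \(B\). On it, \(z-B\succ0\) and \(\|G\|\leq\eta^{-1}\). Since \(z=\theta+\frac1\theta\),
\[
T-(\theta-L)=(L-D)+\big(\sigma^2\tr G-X^TGX\big)+\big(\tfrac1\theta-\sigma^2\tr G\big).
\]
It suffices to show that on \(\mathcal E\) each of these three terms tends to zero in norm, in probability.

\underline{First term.} Given \(A_b\), each entry of \(D-L\) is either zero or a copy of \(\xi\). When \(|S|\leq n^{4/9}\),
\[
\E\big[\|D-L\|_F^2\,\big|\,A_b\big]\leq|S|^2\sigma^2=O(n^{-1/9}),
\]
and Markov's inequality applies.

\underline{Second term.} Let \(\E_*\) denote expectation given \(A_b\) and \(B\). Under this conditioning \(G\) is fixed, and the entries of \(X\) are i.i.d.\ copies of \(\xi\). For distinct columns \(x,y\) of \(X\),
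\begin{align*}
\E_*[(x^TGy)^2]&=\sigma^4\|G\|_F^2,\\
\E_*[(x^TGx-\sigma^2\tr G)^2]&=(\E[\xi^4]-\sigma^4)\sum_iG_{ii}^2+2\sigma^4\sum_{i\neq j}G_{ij}^2\leq(\E[\xi^4]+2\sigma^4)\|G\|_F^2.
\end{align*}
Sum over the \(|S|^2\) entries of \(X^TGX\), and use \(\|G\|_F^2\leq n\eta^{-2}\) together with \eqref{xi}. On \(\mathcal E\), this gives
\[
\E_*\big[\|X^TGX-\sigma^2\tr G\|_F^2\big]\leq n\eta^{-2}\big(|S|\,\E[\xi^4]+2|S|^2\sigma^4\big)=O\Big(\frac{|S|}{\sqrt n}+\frac{|S|^2}n\Big)=O(n^{-1/18}).
\]
Markov's inequality applies again.

\underline{Third term.} The function \(g(t)=1/\max(z-t,\eta)\) is continuous and nondecreasing, with values in \([0,\eta^{-1}]\). It equals \((z-t)^{-1}\) on \([-2,2]\) and, on \(\mathcal E\), at every eigenvalue of \(B\). Cauchy's interlacing inequalities \(\lambda_{i+|S|}(A)\leq\lambda_i(B)\leq\lambda_i(A)\) therefore imply
\[
\Big|\tr G-\sum_{i=1}^ng(\lambda_i(A))\Big|\leq\frac{|S|}\eta=o(n).
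\]
By Theorem~\ref{semicircle} and \eqref{stieltjes}, \(\frac1n\tr G\xrightarrow{p}\frac1\theta\). Since \(n\sigma^2\to1\), the third term tends to zero as well.
\end{proof}

\section{Limiting Distributions of the Top Eigenvalues}\label{limits}

\subsection{The Largest Eigenvalue}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix \(\theta>1\) and \(\epsilon\in(0,1)\). By \eqref{square} and Lemmas~\ref{large} and \ref{key}, the following hold with high probability: \(\lambda_1(A)<f(\theta)\) is equivalent to \(T\succ0\), and the smallest eigenvalue of \(T\) is within \(\epsilon\) of \(\theta-\lambda_1(L)=\theta-\max A\). Hence
\[
\PP(\max A<\theta-\epsilon)-o(1)\leq\PP\big(\lambda_1(A)<f(\theta)\big)\leq\PP(\max A<\theta+\epsilon)+o(1).
\]
Let \(n\to\infty\), using \eqref{max}, and then let \(\epsilon\to0\). This gives
\[
\PP\big(\lambda_1(A)<f(\theta)\big)\to\PP(\zeta_c<\theta)=\PP\big(f(\zeta_c)<f(\theta)\big).
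\]
Every \(x>2\) equals \(f(\theta)\) for some \(\theta>1\). For \(x<2\), \eqref{lower} gives \(\PP(\lambda_1(A)<x)\to0=\PP(f(\zeta_c)<x)\). The distribution functions thus converge at every \(x\neq2\), which proves the theorem.
\end{proof}

\subsection{Further Eigenvalues and Centered Entries}

The same estimates give more, although nothing in this subsection is needed for Theorem~\ref{main}. Let \(M_1\geq M_2\geq\dots\) be the numbers \((|A_{ij}|)_{i\leq j}\) in decreasing order. The joint limit law of the top eigenvalues, which the next statement encodes, was discussed in \cite{diaconu} and established in \cite{han}.

\begin{theorem}
Assume \(\E[a_{11}]=0\), \(\E[a_{11}^2]=1\) and \(x^4\PP(|a_{11}|\geq x)\to c\in(0,\infty)\). Then for each fixed \(k\),
\[
\lambda_k(A)-f(M_k)\xrightarrow{p}0.
\]
\end{theorem}

\begin{proof}
Symmetry was used only to center \(A_s\) and \(\xi\). In general, \(\E[a_{11}]=0\) and the tail assumption give
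\[
|\E[\xi]|\leq\frac{\E[|a_{11}|\mathbf 1_{|a_{11}|>n^{2/5}}]}{(1-q)\sqrt n}=O(n^{-17/10}).
\]
So \(\|\E[A_s]\|\leq n|\E[\xi]|=o(1)\), and Lemma~\ref{norm} applied to \(A_s-\E[A_s]\) yields \eqref{normB}. Subtracting \(\E[\xi]\) from each entry of \(X\) changes \(X\) by \(o(1)\) in norm. Because \(\|X\|\leq\|A_s\|\), it changes \(X^TGX\) by \(o(1)\) with high probability. The variable \(\xi-\E[\xi]\) also has variance \((1+o(1))/n\) and fourth moment \(O(n^{-3/2})\), so Lemma~\ref{key} remains valid.

Fix \(\theta>1\) and \(\epsilon\in(0,\frac12)\), and put \(z=f(\theta)\). When \(z-B\succ0\), \eqref{square} and Sylvester's law of inertia show that \(A\) has as many eigenvalues in \([z,\infty)\) as \(T\) has in \((-\infty,0]\). By Lemmas~\ref{large} and \ref{key} and Weyl's inequality, with high probability
\[
M_k>\theta+\epsilon\ \Longrightarrow\ \lambda_k(A)\geq f(\theta)\ \Longrightarrow\ M_k>\theta-\epsilon.
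\]
Fix \(K>1\) and apply this to the finitely many \(\theta\in\{1+\epsilon,1+2\epsilon,\dots\}\) with \(\theta\leq K+1\). Use \eqref{lower} for the lower bound when \(M_k\leq1+2\epsilon\). As \(f\) is nondecreasing and \(1\)-Lipschitz, with high probability either \(M_1>K\) or \(|\lambda_k(A)-f(M_k)|\leq3\epsilon\). Letting \(K\to\infty\) and using \eqref{max} completes the proof.
\end{proof}

\end{document}
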